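# Quasi-patterns of Unbounded Order and Turbulent Crystals in Weakly Damped Faraday Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern selection in parametric surface waves is studied in the limit of weak damping $\gamma$, at a fixed reduced distance $\varepsilon$ from threshold. The quasi-potential equations reduce in this limit to envelope equations with coefficients in closed form. Every nonresonant pattern of $N$ standing waves is shown to be unstable, at a rate of at least a constant times $\gamma\varepsilon/N^2$. For gravity waves this law is sharp. Up to a finite value of $\varepsilon$ it is attained by regular patterns of $2N$-fold symmetry, with perturbations of all wavevectors included, and their limit $N=\infty$, an isotropic turbulent crystal, has no growing mode. Quasi-patterns of unbounded order are thus favored without any triad resonance.

---

A vertically vibrated liquid develops standing waves once the driving amplitude $f$ exceeds a threshold, equal in suitable units to the damping coefficient $\gamma$. Zhang and Viñals [1] introduced quasi-potential equations (QPEs) for this problem and minimized a Lyapunov function near onset. They found squares for capillary waves, and a sequence of quasi-patterns near the point where triad resonance becomes collinear. They related the latter to the turbulent crystals of Newell and Pomeau [2], which are steady superpositions of very many waves. In this paper we remove the restriction to onset. We fix $\varepsilon=(f-\gamma)/\gamma$, let $\gamma\to0$, and compare all steady patterns by their linear stability. We find that no finite nonresonant pattern survives. For gravity waves we determine how the smallest possible growth rate depends on the number of waves, and show that the turbulent crystal with infinitely many waves is stable to all modulations.

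The onset theory has been extended to the Navier–Stokes equations by Chen and Viñals [3], who find stripes for gravity waves, and has been compared in detail with experiments [4,5]. Away from resonances it requires $\varepsilon\ll\gamma^2$. The reason is that a nonlinear frequency shift of order $\varepsilon$ changes growth rates by $\varepsilon^2/\gamma$, whereas the terms retained are of order $\gamma\varepsilon$. Traveling wave equations that hold beyond this range were derived by Ezerskii *et al.* [6] and Milner [7], who found that capillary squares become unstable to transverse modulation. The closest general framework is the S-theory of Zakharov, L'vov and Starobinets [8,9], developed for spin waves. We take from it the test of stability against new waves, the idea that this test fixes the steady state, and the criterion for uniform oscillations. To our knowledge, the bound valid for all $N$-wave patterns, its sharpness, and the modulational stability of the isotropic state of surface waves are new.

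In the units of Ref. [1], linear waves obey $\omega^2(q)=G_0q+\Gamma_0q^3$ with $G_0+\Gamma_0=1$, so that $\Gamma_0=0$ for gravity waves and $\Gamma_0=1$ for capillary waves. The QPEs for the surface displacement $h$ and surface potential $\Phi$ can be written as

$$
\partial_th=\gamma\nabla^2h+\frac{\delta H}{\delta\Phi},\qquad
\partial_t\Phi=\gamma\nabla^2\Phi-4fh\sin2t-\frac{\delta H}{\delta h}. \tag{1}
$$

Here $H=H_2+H_3+H_4$, $\hat D=\sqrt{-\nabla^2}$, and

$$
\begin{aligned}
H_2&=\tfrac12\int\big[\Phi\hat D\Phi+G_0h^2+\Gamma_0|\nabla h|^2\big],\qquad
H_3=\tfrac12\int h\big[|\nabla\Phi|^2-(\hat D\Phi)^2\big],\\
H_4&=\tfrac12\int h\hat D\Phi\,\big[\hat D(h\hat D\Phi)+h\nabla^2\Phi\big]-\tfrac18\Gamma_0\int|\nabla h|^4 .
\end{aligned} \tag{2}
$$

We expand in $\gamma^{1/2}$ with $f/\gamma$ fixed. At first order $h=\psi e^{-it}+c.c.$ and $\Phi=-i\psi e^{-it}+c.c.$, where $\psi=O(\gamma^{1/2})$ is slowly varying in time and $\nabla^2\psi=-\psi$ to leading order.

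Let $[\cdot]_q$ denote a Fourier coefficient with wavenumber $q$. At second order, the steady sources are $\delta H_3/\delta h=-\frac12q^2[|\psi|^2]_q$ and $\delta H_3/\delta\Phi=0$. They produce $h_2=\frac12q^2[|\psi|^2]_q/(G_0+\Gamma_0q^2)$. The sources proportional to $e^{-2it}$ are $\delta H_3/\delta h=\frac14q^2[\psi^2]_q$ and $\delta H_3/\delta\Phi=i(q-q^2/2)[\psi^2]_q$. They produce

$$
h_2=\eta[\psi^2]_q,\qquad \Phi_2=-i\Big(\frac{2\eta}{q}+1-\frac q2\Big)[\psi^2]_q,\qquad
\eta=-\frac{q(q^2+4q-8)}{4[\omega^2(q)-4]} .
$$

At third order, the nonlinear part of $\partial_t\psi$ is $-\frac i2\,\delta\mathcal H/\delta\psi^*$, where $\mathcal H$ is the time average of $H_4+\frac12\int(h_2\,\delta H_3/\delta h+\Phi_2\,\delta H_3/\delta\Phi)$. Per unit area,

$$
\mathcal H=\sum_{\mathbf q}\Big\{U(q)\big|[|\psi|^2]_q\big|^2+V(q)\big|[\psi^2]_q\big|^2\Big\},
$$

$$
\begin{aligned}
U&=-\frac{q^4}{8(G_0+\Gamma_0q^2)}-\frac{\Gamma_0}{2}\Big(1-\frac{q^2}2\Big)^2,\\
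V&=-1+q^2-\frac{q^3}4-\frac{q(q^2+4q-8)^2}{16[\omega^2(q)-4]}-\frac{\Gamma_0}{4}\Big(1-\frac{q^2}2\Big)^2 .
\end{aligned} \tag{3}
$$

The contributions of $H_4$ are the last term of each line and a term $q-1$ in $V$.

Now let $\psi=\sum_{j=\pm1}^{\pm N}a_je^{i\mathbf k_j\cdot\mathbf x}$, with $\mathbf k_{-j}=-\mathbf k_j$, distinct directions $\theta_j$, and detunings $\nu_j=\omega(k_j)-1=O(\gamma)$. We call the pattern nonresonant if no sum of two of its wavevectors has frequency 2 and no sum of three has frequency 3. This is automatic for $\Gamma_0<1/4$, and it excludes $\Gamma_0=1/3$. For nonresonant patterns the solvability condition is

$$
\Big(\partial_t+c_g\hat k_j\!\cdot\!\nabla-\tfrac i2c_g\nabla_{\perp j}^2+\gamma+i\nu_j\Big)a_j
=P(\theta_j)a_{-j}^*-i\Big[\tau|a_j|^2+\sum_{l\ne\pm j}T(\theta_j-\theta_l)|a_l|^2\Big]a_j , \tag{4}
$$

where $c_g=\omega'(1)$ and $P(\theta)=f-i\sum_{l=1}^NS(\theta-\theta_l)a_la_{-l}$. With $q_\pm=\sqrt{2\pm2\cos\theta}$, the coefficients are

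$$
\begin{aligned}
T(\theta)&=U(0)+U(q_-)+2V(q_+),\qquad
\tau=\tfrac12T(0)=1-\tfrac34\Gamma_0+\frac1{1-3\Gamma_0},\\
S(\theta)&=2V(0)+U(q_+)+U(q_-)
=-2-\frac{\Gamma_0}2-\Gamma_0\cos^2\theta-\frac{1+\Gamma_0+(1-3\Gamma_0)\cos^2\theta}{(1+\Gamma_0)^2-4\Gamma_0^2\cos^2\theta}.
\end{aligned} \tag{5}
$$

Note that $T(\pi)=S(0)$. For a wave of amplitude $A$, Eq. (4) gives the classical frequency shifts: $A^2/2$ for traveling gravity waves, $-A^2/16$ for traveling capillary waves, and $-A^2/8$ for standing gravity waves.

Writing $S=-\sum_mR_me^{2im\theta}$, we have $R_0\ge2$ and, for $m\neq0$,

$$
R_m=\frac{(1-\Gamma_0)^{3/2}\,r^{2|m|}}{4\Gamma_0^2(1+3\Gamma_0)^{1/2}}+\frac{\Gamma_0}4\delta_{|m|,1},\qquad
r=\frac{2\Gamma_0}{1+\Gamma_0+\sqrt{(1-\Gamma_0)(1+3\Gamma_0)}} . \tag{6}
$$

Thus every $R_m$ is positive for $0<\Gamma_0<1$, while $S=-3-\cos^2\theta$ for both $\Gamma_0=0$ and $\Gamma_0=1$. In all cases $|S(\theta)|\le|S(0)|$ and $-4\le S(0)\le-7/2$. Furthermore, $\tau\ge2$ for $\Gamma_0<1/3$, and $\tau\le-1/4$ for $\Gamma_0>1/3$.

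Steady solutions are standing waves, since $|a_j|^2-|a_{-j}|^2$ decays at the rate $2\gamma$. Put $a_ja_{-j}=n_je^{i\chi_j}$ and $n=\sum_{j=1}^Nn_j$; the mean square displacement is then $4n$. Equation (4) gives

$$
P(\theta_j)=(\gamma+i\xi_j)e^{i\chi_j},\qquad
\xi_j=\nu_j+\tau n_j+\sum_{l\ne\pm j}T(\theta_j-\theta_l)n_l . \tag{7}
$$

By the *regular pattern* we mean the solution with $\theta_j=\pi j/N$, equal intensities and phases, and wavenumber chosen so that $\xi_j=0$. It has $n=\sqrt{f^2-\gamma^2}/|N^{-1}\sum_{j=1}^NS(\theta_j)|$.

For $\Gamma_0<1/4$ we also admit continuous spectra. The sums then become integrals against a positive measure $dn$, and the self-interaction of a wave of zero intensity drops out. The regular pattern with $N=\infty$ is the isotropic turbulent crystal.

Perturbations are of three kinds. Four unit vectors with $\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4$ either coincide in pairs or form two opposite pairs. Hence a *new wave*, whose direction $\theta$ is not in the pattern, couples only to its opposite. If its total detuning is $y$, its growth rate $\lambda$ satisfies

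$$
\lambda(\lambda+2\gamma)=z,\qquad z=|P(\theta)|^2-\gamma^2-y^2, \tag{8}
$$

and $y$ can be made to vanish by the choice of wavenumber.

The other perturbations are modulations $a_j\to a_j(1+\alpha_j)$ of wavevector $\mathbf Q$. If $Q=O(\gamma)$, all waves respond, and we call the modulation *collective*. If $Q\gg\gamma$, only a pair nearly perpendicular to $\mathbf Q$ can respond, because the sidebands of the others are detuned by much more than $\gamma$. Such a *transverse modulation* obeys

$$
(\partial_t\pm c_g\partial_\parallel+iE)\alpha_{\pm j}
=-(\gamma+i\xi_j)(\alpha_{\pm j}-\alpha_{\mp j}^*)
-in_j\big[\tau(\alpha_{\pm j}+\alpha^*_{\pm j})+S(0)(\alpha_j+\alpha_{-j})\big], \tag{9}
$$

where $E=c_gQ_\perp^2/2$ is any positive number of order $\gamma$.

The reduction so far is a formal multiscale expansion, as in Ref. [1]. The following results are proved for the reduced equations. We write $\Lambda(z)=\sqrt{\gamma^2+z}-\gamma$ and assume $f>\gamma$.

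**(A)** *Every nonresonant steady pattern of $N$ standing waves, whatever its angles, wavenumbers, amplitudes and phases, has a perturbation with*

$$
\lambda\ge\Lambda\Big(\frac{f^2-\gamma^2}{(46N)^2}\Big). \tag{10}
$$

**(B)** *A steady state admits no growing new wave if and only if all its waves have the same phase $\chi$ and have $\xi=0$, and*

$$
n=\frac{\sqrt{f^2-\gamma^2}}{R_0},\qquad R_m\int e^{2im\theta}dn=0\quad(m\ne0). \tag{11}
$$

*For $0<\Gamma_0<1$ no finite pattern meets these conditions, and for $0<\Gamma_0<1/4$ the isotropic turbulent crystal is the only state that does. For $\Gamma_0=0$ or $1$, the only pattern with $N\le2$ that meets them is the square.*

**(C)** *There are positive constants $\Gamma_*$, $\varepsilon_*$ and $C$ such that, for $\Gamma_0\le\Gamma_*$, $\varepsilon\le\varepsilon_*$ and $2\le N\le\infty$, all perturbations of the regular pattern satisfy*

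$$
\operatorname{Re}\lambda\le\Lambda\Big(C(f^2-\gamma^2)\big(N^{-2}+\Gamma_0^2\big)\Big). \tag{12}
$$

*For $N=\infty$ and $\Gamma_0\le\Gamma_*$, spatially uniform perturbations do not grow at any $\varepsilon$.*

Together, (A) and (C) show that the least unstable $N$-wave pattern has a growth rate of exact order $\gamma\varepsilon/N^2$, for $\varepsilon\le\varepsilon_*$ and $\Gamma_0\le\min(\Gamma_*,1/N)$. For gravity waves the turbulent crystal has no growing mode. Its mean square displacement is $\frac87\sqrt{f^2-\gamma^2}$.

We begin with (A). Let $z_*$ be the supremum of the real values of $\lambda(\lambda+2\gamma)$. Letting $\theta\to\theta_j$ in Eq. (8) and using Eq. (7) gives $z_*\ge\xi_j^2$. For $\partial_\parallel=0$, Eq. (9) separates into the cases $\alpha_{-j}=\pm\alpha_j$, for which

$$
z_+=-[E+2\xi_j+2S(0)n_j]\,[E+2\tau n_j+2S(0)n_j],\qquad
z_-=-E\,[E+2\xi_j+2\tau n_j].
$$

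We claim that $z_*\ge n_j^2/64$. This is already known unless $|\xi_j|\le n_j/8$, which we therefore assume. If $\tau\le-1/4$, the choice $E=-\xi_j-\tau n_j>0$ gives $z_-=E^2\ge n_j^2/64$. If $\tau\ge2$, the choice $E=-[2S(0)+1]n_j>0$ gives $z_+=(n_j-2\xi_j)(2\tau-1)n_j\ge\frac94n_j^2$. The claim follows, and hence $n\le8N\sqrt{z_*}$.

It remains to bound $n$ from below. The imaginary part of $P(\theta_j)e^{-i\chi_j}=\gamma+i\xi_j$ gives $f|\sin\chi_j|\le\sqrt{z_*}+4n$. Also $\operatorname{Re}P\ge f-4\sum_ln_l|\sin\chi_l|$. Therefore

$$
\gamma^2+z_*\ge|P(\theta_j)|^2\ge f^2-8n(\sqrt{z_*}+4n).
$$

It follows that $f^2-\gamma^2\le(1+64N+2048N^2)z_*<(46N)^2z_*$, which proves Eq. (10).

We next prove (B). By Eq. (8) and the continuity of $P$, no new wave grows if and only if $|P(\theta)|\le\gamma$ for all $\theta$. Equation (7) then forces $\xi=0$ and $P=\gamma e^{i\chi}$ on the spectrum.

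Let $dn_0$ be the uniform measure with the total mass given in Eq. (11), and define $\chi_0$ by $f=(\gamma-iR_0n_0)e^{i\chi_0}$. This comparison state has $P_0\equiv\gamma e^{i\chi_0}$. Put $d\sigma=e^{i\chi}dn-e^{i\chi_0}dn_0$, so that $P-P_0=-i\int S(\theta-\theta')\,d\sigma(\theta')$. Since $S$ is real and even,

$$
0=\operatorname{Re}\int(P-P_0)^*d\sigma
=\int\big[\gamma-\operatorname{Re}(P_0^*e^{i\chi})\big]dn+\int\big[\gamma-\operatorname{Re}(P^*e^{i\chi_0})\big]dn_0 .
$$

Both integrands are nonnegative, so both vanish. The first gives $\chi=\chi_0$ on the spectrum. The second gives $P\equiv P_0$, whose Fourier components are Eq. (11). Conversely, a state satisfying the stated conditions has $|P|\equiv\gamma$. The last two sentences of (B) follow from Eq. (6).

We now turn to (C). Below, $C$ denotes constants independent of $N$, $\mathbf Q$, $\varepsilon$ and small $\Gamma_0$. Equation (6) gives $\sum_{|m|\ge2}R_m\le C\Gamma_0^2$. For the regular pattern, $|P|^2-\gamma^2$ is the square of $\sum_l[S(\theta-\theta_l)-S(\theta_l)]n_l$, a sum that involves only harmonics with $|m|\ge N$. New waves therefore have $z\le Cn^2\Gamma_0^4$, in agreement with Eq. (12).

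For a collective modulation, write $\alpha_j=u_j+iw_j$ with both parts proportional to $e^{\lambda t+i\mathbf Q\cdot\mathbf x}$. Choose the origin of angles so that $c_g\hat k_j\cdot\mathbf Q=K\sin\theta_j$. Let $\langle\cdot\rangle$ denote the average over the $2N$ directions, and $*$ the corresponding convolution. Linearization of Eq. (4) gives

$$
\begin{aligned}
(\lambda+iK\sin\theta_j)u_j&=-\gamma(u_j-u_{-j})+2n(S*w)_j,\\
(\lambda+iK\sin\theta_j)w_j&=-\gamma(w_j+w_{-j})+2n(W*u)_j+\frac{2n}N\big[\tau u_j+S(0)u_{-j}\big],
\end{aligned} \tag{13}
$$

where $W=-S-2T\equiv\sum_p(-1)^p\beta_pe^{ip\theta}$.

In both Eqs. (9) and (13), split $u$ and $w$ into parts that are even and odd under $j\to-j$. The damping acts as $-2\gamma$ on $(u_{\rm odd},w_{\rm even})$ and vanishes on $(u_{\rm even},w_{\rm odd})$. All other terms map each of these pairs into the other. Consequently $\lambda(\lambda+2\gamma)=\zeta^2$, where $\zeta=\zeta_1+i\zeta_2$ is an eigenvalue of the same equations with $\gamma$ omitted.

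Recall that $\operatorname{Re}\sqrt Y\le a$ is equivalent to $\operatorname{Re}Y\le a^2-(\operatorname{Im}Y)^2/4a^2$. It follows that

$$
\operatorname{Re}\lambda\le\Lambda(\zeta_1^2),\qquad\text{and}\qquad
\operatorname{Re}\lambda\le0\ \text{ if }\ \zeta_1^2/\zeta_2^2+\zeta_1^2/\gamma^2\le1. \tag{14}
$$

The undamped operator in Eq. (9) is skew-Hermitian up to terms of norm $Cn/N$. Transverse modulations thus have $|\zeta_1|\le Cn/N$ and obey Eq. (12). For Eq. (13), the same argument gives only $|\zeta_1|\le Cn$. However, $n/\gamma$ is small for small $\varepsilon$. Given $\delta>0$, the second part of Eq. (14) therefore disposes of all $\zeta$ with $\pi/4+\delta<|\arg\zeta|\le\pi/2$, provided $\varepsilon_*$ is small enough. It remains to find $\delta$ such that eigenvalues in the sector $|\arg\zeta|\le\pi/4+\delta$ satisfy $\zeta_1\le Cn(N^{-1}+\Gamma_0)$.

For $\zeta_1>0$, set $Z=\zeta^2+K^2$ and $X(\theta)=\sqrt Z/(\zeta+iK\sin\theta)$. Let $X_p=\langle Xe^{-ip\theta}\rangle$ and $w_m=\langle we^{-2im\theta}\rangle$. Eliminating $u$, we obtain

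$$
Zw_m+4n^2\sum_{m'}M_{mm'}R_{m'}w_{m'}=0,\qquad
M_{mm'}=\sum_p(-1)^p\beta_pX_{2m-p}X_{p-2m'}+O\big(\langle|X|^2\rangle/N\big). \tag{15}
$$

Define $x$ by $\zeta=\frac K2(x^{-1}-x)$ with $|x|<1$, and let $\rho=x^2$. Then

$$
\sqrt Z=\tfrac K2(x^{-1}+x),\qquad
X=\frac1{1+xe^{i\theta}}+\frac{xe^{-i\theta}}{1-xe^{-i\theta}} .
$$

For $N=\infty$ this gives $X_p=(-x)^p$ when $p\ge0$, and $X_p=x^{|p|}$ when $p<0$.

We need the coefficients $\beta_p$ for gravity waves. Let $U_p$ and $V_p$ be the Fourier coefficients of $U(q)$ and $V(q)$ with $q=2|\sin(\theta/2)|$. Equation (5) gives

$$
\beta_p=-4V_p-[1+3(-1)^p]U_p-2[U(0)+V(0)]\delta_{p0}.
$$

For $\Gamma_0=0$, the only nonzero $U_p$ are $U_0=-\frac34$, $U_{\pm1}=\frac12$ and $U_{\pm2}=-\frac18$. Moreover,

$$
V=\frac{144}{4-q}-37-8q-2q^2-q^3-\frac{q^4}{16},\qquad
(16-q^2)V=\frac{q^6}{16}+q^4+5q^2-16+q(4-q^2)^2 .
$$

The first form integrates to $V_0=32\sqrt3-331/8-128/(3\pi)$. The second is a recurrence for the $V_p$, because $16-q^2=14+2\cos\theta$ and $q$ has Fourier coefficients $-4/[\pi(4p^2-1)]$. It yields

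$$
\beta_0=3.122,\qquad\beta_1=3.495,\qquad\beta_2=0.219,\qquad\beta_3=0.339, \tag{16}
$$

and, for $p\ge4$,

$$
\beta_{p-1}+14\beta_p+\beta_{p+1}=\phi_p\equiv\frac{16}\pi\sum_{k=-2}^2\binom4{k+2}\frac1{4(p+k)^2-1}.
$$

Here $\phi_p$ is decreasing, $\phi_{p-1}\le\frac73\phi_p$ for $p\ge5$, and $\beta_3\le0.21\phi_4$. The number $s=\sup_{p\ge4}|\beta_p|/\phi_p$ is finite, since $\beta_p=O(p^{-2})$. The recurrence gives $14s\le\max(1+\frac{10}3s,\,1.21+s)$, so that $s\le3/32$. Substituting back gives $14\beta_p\ge\frac23\phi_p$. All the $\beta_p$ are therefore positive. Since $\sum_p\beta_p=W(\pi)=12$, we also have $\sum_{p\ge4}\beta_p<0.39$.

Two integrations by parts show that $(1+p^2)\beta_p$ is continuous in $\Gamma_0$ near zero, uniformly in $p$. Positivity thus persists for small $\Gamma_0$. For $N=\infty$ and $K=0$, Eq. (15) reduces to $\zeta^2=-4n^2R_m\beta_{2m}\le0$, which is the criterion of Ref. [8]. This proves the last statement of (C).

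Consider next $N=\infty$, $\Gamma_0=0$ and arbitrary $K$. Only $R_0=7/2$ and $R_{\pm1}=1/4$ are nonzero, so Eq. (15) is a $3\times3$ system. The matrix $M$ is symmetric and invariant under $(m,m')\to(-m,-m')$. With $B=\sum_{p\ge2}\beta_p\rho^{p-2}$, its entries are

$$
\begin{aligned}
M_{00}&=\beta_0+2\beta_1\rho+2B\rho^2, &
M_{01}&=\rho\,[\beta_0-\beta_1(1-\rho)+B(1+\rho^2)],\\
M_{11}&=\beta_0\rho^2+\beta_1(\rho+\rho^3)+B(1+\rho^4), &
M_{1,-1}&=\rho^2(\beta_0-2\beta_1+2B).
\end{aligned}
$$

On vectors that are odd in $m$, $MR$ has the eigenvalue $\frac14(1+\rho)^2F_1$. On even vectors it has determinant $\frac78(1+\rho)^2F_2$ and trace $F_3$, where

$$
\begin{aligned}
F_1&=\beta_1\rho+B(1-\rho)^2,\qquad F_2=\beta_0F_1+2\beta_1B\rho,\\
F_3&=\tfrac72M_{00}+\tfrac14\big[2\beta_0\rho^2+\beta_1\rho(1-\rho)^2+B(1+\rho^2)^2\big].
\end{aligned}
$$

Let $k=K^2/16n^2>0$. Since $Z=K^2(1+\rho)^2/4\rho$, an eigenvalue requires

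$$
\frac k\rho+\frac{F_1}4=0\qquad\text{or}\qquad
k^2\frac{(1+\rho)^2}{\rho^2}+k\frac{F_3}\rho+\frac78F_2=0. \tag{17}
$$

We show that neither equation can hold for $|\arg\zeta|\le\pi/4$. In this sector $\operatorname{Re}(\rho+\rho^{-1})\ge2$. Hence $\rho$ lies in the disk $\operatorname{Re}\rho\ge|\rho|^2$, on which $|1-\rho|\le1$ and $\operatorname{Re}\rho^{-1}\ge1$.

Write $B=\beta_2+\beta_3\rho+B_4\rho^2$, so that $|B_4|\le0.39$ and $|B|\le0.95$. Equation (16) gives

$$
F_1=0.219+3.396\rho+e_1\rho^2,\quad
F_2=0.683+12.13\rho+e_2\rho^2,\quad
F_3=10.98+25.42\rho+e_3\rho^2,
$$

with

$$
\begin{aligned}
|e_1|&=|\beta_2-\beta_3-\beta_3(1-\rho)+B_4(1-\rho)^2|\le0.85,\\
|e_2|&=|\beta_0e_1+2\beta_1(\beta_3+B_4\rho)|\le7.8,\\
|e_3|&=\big|7B+\tfrac14[2\beta_0+\beta_1(\rho-2)+B_4+B(2+\rho^2)]\big|\le11 .
\end{aligned}
$$

In each $F_i$ the linear coefficient exceeds $|e_i|$. Because $\operatorname{Re}\rho\ge|\rho|^2$, we conclude that

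$$
\operatorname{Re}F_1>0,\quad \operatorname{Re}F_2>0,\quad \operatorname{Re}F_3>10,\quad
\operatorname{Re}(F_3/\rho)>25,\quad \operatorname{Re}(\rho F_2)\ge-20|\rho|^2 .
$$

The first equation in (17) is then impossible. Multiply the second by $\rho$ and take the real part. This gives $10k\le\frac78\cdot20|\rho|^2$, so that $k\le2|\rho|^2$. The real part of the second equation itself then exceeds $-4k^2/|\rho|^2+25k\ge17k>0$, which is a contradiction.

The matrix $Z+4n^2MR$ also remains invertible in the limiting cases. At $\rho=0$, $MR$ is diagonal and positive, and $\operatorname{Re}Z\ge0$. The point $\rho=1$ is covered by the estimates above. As $Z/n^2\to0$, we use $\det M\ne0$, and the case $Z/n^2\to\infty$ is immediate. Compactness in $\rho$, $\arg Z$ and $|Z|/n^2\in[0,\infty]$ now gives

$$
\big\|(Z+4n^2MR)^{-1}\big\|\le\frac{C}{|Z|+n^2}. \tag{18}
$$

By continuity, Eq. (18) also holds in a wider sector $|\arg\zeta|\le\pi/4+\delta$, and for all sufficiently small changes in the $3\times3$ matrices $M$ and $R$. This fixes $\delta$. In this sector $|Z|$ is comparable to $|\zeta|^2+K^2$.

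Finally, we restore finite $N$ and nonzero $\Gamma_0$. Let $L=N(1-|x|)$. For finite $N$, $X_p$ is a sum of the infinite-$N$ coefficients with indices $p+2Nl$, multiplied by unimodular factors. Hence $|X_p|\le2/(1-e^{-2L})$. For $|p|\le N$, it differs from its infinite-$N$ value by at most $2e^{-L}/(1-e^{-2L})$. Parseval's identity gives

$$
\langle|X|^2\rangle/N\le C\min(1,L^{-1})\,(1-e^{-2L})^{-2}.
$$

Since $\sum_p|\beta_p|\le C$, all entries satisfy $|M_{mm'}|\le C(1+L^{-1})^2$. Those with $|m|,|m'|\le1$ tend uniformly to their infinite-$N$ values as $L\to\infty$. We may therefore choose $L_0$ and $\Gamma_*$ so that Eq. (18) holds for the central $3\times3$ block whenever $L\ge L_0$ and $\Gamma_0\le\Gamma_*$. Normalize an eigenvector by $\sup_m|w_m|=1$, and distinguish two cases.

If $L\ge L_0$, Eq. (18) and $\sum_{|m|\ge2}R_m\le C\Gamma_0^2$ give $|w_m|\le C\Gamma_0^2$ for $|m|\le1$. Substituting this in Eq. (15) for all $m$ gives $|Z|\le Cn^2\Gamma_0^2$, so that $\zeta_1\le Cn\Gamma_0$.

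If $L<L_0$, Eq. (15) gives directly $|Z|\le Cn^2/L^2$. Using $K/x=\zeta+\sqrt Z$, we find

$$
\zeta_1\le\frac K{|x|}(1-|x|)\le C|Z|^{1/2}\frac LN\le\frac{Cn}N .
$$

In both cases Eq. (12) follows from Eq. (14) and $n^2\le(f^2-\gamma^2)/4$. This completes the proof of (C).

We close with some remarks on the scope of these results. The limits $\varepsilon\to0$ and $\gamma\to0$ do not commute, and the neglected terms of order $\gamma^2$ can outweigh a weak instability at a given $\gamma$. For capillary squares, for example, $\tau=-1/4$ and the maximum of $z_\pm$ is only $(f^2-\gamma^2)/784$. This corresponds to $\lambda\approx10^{-4}\gamma$ at $\varepsilon=0.1$, so there is no conflict with the squares found numerically in Ref. [1] for $\gamma\ge0.02$. Result (B) in fact gives a reason for their appearance that does not involve nonlinear damping.

Our stability results are linear, and the constants $\Gamma_*$ and $\varepsilon_*$ have not been evaluated. For $0<\Gamma_0\le\Gamma_*$, we have bounded the growth rate of modulations of the turbulent crystal by $C\gamma\varepsilon\Gamma_0^2$, but have not shown that it vanishes. Lastly, the QPEs omit the viscous streaming flow, which can couple to weakly damped waves at the same order as the terms in Eq. (4) [10]. An extension to the Navier–Stokes equations would have to include it.
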